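\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{exam}[lem]{Example}
\newtheorem{prob}[lem]{Problem}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\transpose{^{\mathrm{T}}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Nul{\operatorname{Nul}}
\newcommand\Row{\operatorname{Row}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Ehr{\operatorname{Ehr}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\cH{\mathcal{H}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\setm{\setminus}
\newcommand\Eta{\mathrm{H}}
\newcommand\unit{\mathbf{1}}

\begin{document}

\title[The period of the integral flow quasipolynomial]{The Period of the Integral Flow Quasipolynomial\\ of a Signed Graph}
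\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nowhere-zero $k$-flow on a signed graph is a null vector of the incidence matrix whose entries are integers of absolute value between $1$ and $k-1$. Beck and Zaslavsky proved that the number of these flows is a quasipolynomial in $k$ of period $1$ or $2$, and asked whether a nontrivial unbalanced graph can have period $1$. We find the period of every signed graph. For a connected graph that has a nowhere-zero flow and no halfedges, the count is a polynomial precisely when there are no two disjoint negative circles. Otherwise the difference of its even and odd constituents has degree exactly $\xi-\lambda$, where $\xi$ is the cyclomatic number and $\lambda$ is the size of a smallest edge cut separating two negative circles. The leading coefficient of the difference is $(-1)^\lambda$ times a positive sum of volumes.
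These facts come from a theorem about all integer matrices whose inside-out flow polytope is half integral: the period always equals the denominator. We show by examples that this can fail without half integrality, and also when flows may take the value zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a signed graph with edge set $E$ and incidence matrix $\Eta$. A \emph{$k$-flow} on $\Sigma$ is a vector $x\in\bbZ^E$ with $\Eta x=0$ and $|x_e|<k$ for every edge $e$. It is \emph{nowhere zero} if no $x_e$ vanishes. We write $\phi_\Sigma(k)$ for the number of nowhere-zero $k$-flows.

For ordinary graphs Kochol \cite{Kochol} showed that this number is a polynomial in $k$. Beck and Zaslavsky \cite[Theorem 4.5]{BZ} proved that for signed graphs it is given by one polynomial on the even integers and one on the odd integers, and that the two coincide if $\Sigma$ is balanced. They asked whether the two can coincide for a nontrivial unbalanced graph \cite[Problem 4.6]{BZ}. Their companion problem about flows in groups of even order has since been solved \cite{DRS,GLRV,Chen}, and the quasipolynomiality and reciprocity of the integral count have been extended to cell complexes \cite{BBGM}. Lu, Luo, Schubert, Steffen, and Zhang \cite{LLSSZ} have shown that flows on signed graphs without two disjoint negative circles resemble ordinary flows in several respects. As far as we know, the period of $\phi_\Sigma$ has remained undetermined.

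We determine it for all signed graphs, and we locate the first coefficient at which the two polynomials differ (Theorem \ref{T:sg}). Suppose, for simplicity, that $\Sigma$ is connected, has no halfedges, and has a nowhere-zero flow. Then $\phi_\Sigma$ is a polynomial if and only if $\Sigma$ has no two node-disjoint negative circles. If there are two such circles, then
$$
\phi_{\mathrm{even}}(k)-\phi_{\mathrm{odd}}(k) = (-1)^\lambda\, c\, k^{\xi-\lambda}+\text{lower terms},
$$
where $\xi$ is the cyclomatic number, $\lambda$ is the least size of an edge cut with a negative circle on each side, and $c$ is an explicit sum of volumes which we prove to be positive.

It is not hard to see when the polytopes that govern $\phi_\Sigma$ have a fractional vertex. The difficulty is that a fractional vertex need not affect the lattice-point count, a phenomenon called \emph{period collapse} \cite{MW}. Beck, Sam, and Woods \cite{BSW} excluded collapse in the second coefficient of an Ehrhart quasipolynomial, which corresponds to $\lambda=1$ above, but in later coefficients it does occur.

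We exclude collapse for every integer matrix whose inside-out flow polytope is half integral (Theorem \ref{T:main}). This class also covers tensions on signed graphs (Corollary \ref{C:tension}). The theorem does not extend to all integer matrices (Example \ref{X:457}), nor to the count of all $k$-flows, even on signed graphs (Example \ref{X:weak}). In those two settings we have no complete criterion for polynomiality; see Problems \ref{Pr:matrix} and \ref{Pr:weak}.

\section{The method of even faces}

Throughout this section $Z$ is a real vector space of dimension $d$ and $L$ is a lattice that spans it. A polytope is \emph{integral} if its vertices lie in $L$ and \emph{half integral} if they lie in $\frac12L$. The \emph{denominator} of a rational polytope $Q$ is the least $D>0$ for which $DQ$ is integral.

\subsection{Ehrhart theory}
Let $Q^\circ$ be the relative interior of a rational polytope $Q$, and put
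$$
E_{Q^\circ}(k):=\#(kQ^\circ\cap L), \qquad \Ehr_{Q^\circ}(t):=\sum_{k\geq1}E_{Q^\circ}(k)\,t^k .
$$
By Ehrhart's theorem (see \cite{BR}), $E_{Q^\circ}$ is a quasipolynomial whose period divides the denominator $D$, and on multiples of $D$ its leading term is $(\vol Q)k^{\dim Q}$. Here volume is normalized by the lattice of vectors in $L$ that are parallel to $Q$, and a point has volume $1$. By \emph{period} we always mean the least period.

If $f$ is a quasipolynomial of period $1$ or $2$, let
$$
\Delta f:=f_{\mathrm{even}}-f_{\mathrm{odd}}
$$
be the difference of its constituents. Then $f(k)$ is a polynomial plus $\frac12(-1)^k\Delta f(k)$. It follows that $\deg\Delta f\leq m$ if and only if $\sum_k f(k)t^k$ has a pole of order at most $m+1$ at $t=-1$. In that case the coefficient of $k^m$ is
\begin{equation}\label{E:coeff}
[k^m]\,\Delta f=\frac{2}{m!}\lim_{t\to-1}(1+t)^{m+1}\sum_{k\geq 1} f(k)t^k .
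\end{equation}

\subsection{The pole at $-1$}
Let $R$ be a $d$-dimensional rational polytope in $Z$. A nonempty face $G$ of $R$ is \emph{even} if, for every odd $k$, the affine hull of $kG$ misses $L$. Nonempty faces of an even face are even, and $R$ itself is not even.

Put $\Lambda:=L\times\bbZ$, and call the last coordinate of a point of $Z\times\bbR$ its \emph{height}, $\hgt$. Let $C(G)$ be the cone over $G\times\{1\}$, and let $\Lambda_G$ consist of the points of $\Lambda$ in the linear span of $C(G)$. Thus $G$ is even if and only if all points of $\Lambda_G$ have even height.

Suppose $G$ is even, and let $\pi$ be the quotient map of $Z\times\bbR$ by the span of $C(G)$. Then $\pi C(R)$ is a pointed cone, and the parity of the height is well defined on the lattice $\pi\Lambda$. Choose a linear form $h$ on the quotient that is integral on $\pi\Lambda$, is positive on $\pi C(R)\setm\{0\}$, and satisfies
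$$
h(\pi z)\equiv\hgt z \pmod 2 \qquad\text{for } z\in\Lambda .
$$
(Take any integral form with the right parities and add a large even multiple of a positive integral form.) The \emph{local series} of $R$ at $G$ is
$$
\sum_{y} t^{h(y)},
$$
summed over the points of $\pi\Lambda$ in the interior of $\pi C(R)$.

The degree bound in the next lemma is a case of McMullen's theorem on the periods of Ehrhart coefficients \cite{McMullen}. The idea of writing a coefficient as a sum of face volumes times local factors is also his; see \cite{BV} for the general theory, and \cite{Clarke} for a recent use of the bound on $\Delta$. We give a direct proof of the version we need.

\begin{lem}\label{L:pole}
Let $m\geq0$, and suppose that no even face of $R$ has dimension greater than $m$. For each even $m$-dimensional face $G$, the local series is a rational function with a finite value $\gamma(R,G)$ at $t=-1$, which does not depend on $h$. With sums taken over these faces, the following hold.
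\begin{enumerate}
\item[(a)] $\Ehr_{R^\circ}$ has a pole of order at most $m+1$ at $-1$, and
$$
\lim_{t\to-1}(1+t)^{m+1}\Ehr_{R^\circ}(t)=\sum_G\gamma(R,G)\lim_{t\to-1}(1+t)^{m+1}\Ehr_{G^\circ}(t).
$$
\item[(b)] If $R$ is half integral, then $\deg\Delta E_{R^\circ}\leq m$ and
$$
[k^m]\,\Delta E_{R^\circ}=\sum_G\gamma(R,G)\vol G .
$$
\end{enumerate}
\end{lem}

\begin{proof}
For each nonempty face $J$ of $R$ pick a point $g_J\in\Lambda$ in the relative interior of $C(J)$, of odd height unless $J$ is even. To get odd height, start from a point of odd height in $\Lambda_J$ and add a large even multiple of a lattice point in the relative interior of $C(J)$.

The points $g_J$ define a barycentric subdivision of $C(R)$. For a chain $c$ of nonempty faces let
$$
\Pi_c:=\Lambda\cap\Big\{\sum_{J\in c}\theta_Jg_J : 0<\theta_J\leq1\Big\},
\qquad
S_c(t):=\frac{\sum_{z\in\Pi_c}t^{\hgt z}}{\prod_{J\in c}(1-t^{\hgt g_J})} .
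$$
The series $S_c$ counts by height the lattice points in the open simplicial cone spanned by the $g_J$ with $J\in c$. So for every face $J$, $\Ehr_{J^\circ}$ is the sum of $S_c$ over the chains whose top is $J$.

The denominator of $S_c$ vanishes at $-1$ to an order equal to the number of even faces in $c$, which is at most $m+1$. This bounds the order of the pole. A chain with top $R$ attains the bound only if it has the form $c=a\cup b$, where $a$ is a complete flag of faces of an even $m$-face $G$, including $G$, and $b$ is a chain of faces properly containing $G$, with top $R$.

Fix $G$. Define $\bar\Pi_b$ and $\bar S_b$ like $\Pi_b$ and $S_b$, but using $\pi\Lambda$, the points $\pi g_J$, and the form $h$. The nonzero faces of $\pi C(R)$ are the cones $\pi C(J)$ with $J\supsetneq G$, and $\pi g_J$ lies in the relative interior of $\pi C(J)$. Hence the local series equals $\sum_b\bar S_b(t)$. No face in $b$ is even, so each $h(\pi g_J)$ is odd and
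$$
\bar S_b(-1)=2^{-|b|}\sum_{y\in\bar\Pi_b}(-1)^{h(y)} .
$$
This is finite and independent of $h$, and $\gamma(R,G)=\sum_b\bar S_b(-1)$.

The map $\pi$ sends $\Pi_{a\cup b}$ into $\bar\Pi_b$. The preimages in $\Lambda$ of a point $y\in\bar\Pi_b$ form a coset of $\Lambda_G$. Those in $\Pi_{a\cup b}$ are the ones in a certain translate of the half-open parallelepiped spanned by the $g_J$ with $J\in a$. That parallelepiped is a fundamental domain of a sublattice of index $|\Pi_a|$ in $\Lambda_G$. So $y$ has exactly $|\Pi_a|$ preimages in $\Pi_{a\cup b}$, and their heights are congruent to $h(y)$ modulo $2$. Since all points of $\Pi_a$ have even height,
$$
\lim_{t\to-1}(1+t)^{m+1}S_{a\cup b}(t)=\bar S_b(-1)\lim_{t\to-1}(1+t)^{m+1}S_a(t).
$$
Sum over $a$, $b$, and $G$. An incomplete flag with top $G$ contributes nothing to the limit for $\Ehr_{G^\circ}$, so we obtain (a).

If $G$ is even and half integral, the odd constituent of $E_{G^\circ}$ is zero and the even one has leading term $(\vol G)k^m$. Thus (b) follows from (a) and \eqref{E:coeff}.
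\end{proof}

\section{Flows in $2$-regular subspaces}\label{S:regular}

Let $E$ be a nonempty finite set, let $Z\subseteq\bbR^E$ be a rational subspace of dimension $d$, and let $L:=Z\cap\bbZ^E$. One may think of $Z$ as the null space of an integer matrix. Define
$$
\phi_Z(k):=\#\{x\in L : 0<|x_e|<k\text{ for all }e\in E\}.
$$
We call $Z$ \emph{admissible} if it lies in no coordinate hyperplane. If $Z$ is not admissible, then $\phi_Z=0$.

For admissible $Z$ we use the inside-out polytope $(P,\cH)$ of \cite{IOP,BZ}. Here $P:=Z\cap[-1,1]^E$, and $\cH$ consists of the hyperplanes $x_e=0$ in $Z$. Its \emph{regions} are the $d$-dimensional polytopes of the form
\begin{equation}\label{E:region}
R=\{x\in Z : 0\leq\epsilon_ex_e\leq1\text{ for all }e\in E\},\qquad \epsilon\in\{\pm1\}^E ,
\end{equation}
and its \emph{denominator} is the least common multiple of their denominators. Evidently
\begin{equation}\label{E:sum}
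\phi_Z(k)=\sum_RE_{R^\circ}(k).
\end{equation}

A nonzero vector of $Z$ is \emph{elementary} if its support is minimal. The space is \emph{regular} if every elementary vector can be scaled to have entries in $\{0,\pm1\}$. Following Lee \cite{Lee}, it is \emph{$2$-regular} if every elementary vector can be scaled to have entries in $\{0,\pm1,\pm2\}$. An admissible space is $2$-regular exactly when the denominator of $(P,\cH)$ is at most $2$. One implication is in Lemma \ref{L:lattice} below. For the other, if $c$ is a primitive integral elementary vector, then $c/\max_e|c_e|$ is a vertex of a region.

For $I\subseteq E$ we write $x_I$ for the restriction of $x$ to $I$, and we put $x(I):=\sum_{e\in I}x_e$ and $L_I:=\{x_I:x\in L\}$. The unit vector at $e$ is $\unit_e$. A set $I$ is \emph{independent} if the coordinates $x_e$, $e\in I$, are linearly independent functions on $Z$. A \emph{basis} is an independent set of size $d$. Two elements $e,f$ are \emph{twins} if $x_e=x_f$ on $Z$ or $x_e=-x_f$ on $Z$.

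A \emph{parity set} is a nonempty independent set $F$ such that $x(F)$ is even for every $x\in L$. If parity sets exist, let $\lambda=\lambda(Z)$ be their least size. A \emph{critical flat} is an affine subspace
$$
A=\{x\in Z : x_F=s\},
$$
where $F$ is a parity set of size $\lambda$ and $s\in\{0,\pm1\}^F$ has an odd number of nonzero entries. Let $\nu(A)$ be the number of twin classes whose coordinates are constantly $\pm1$ on $A$; we shall see that $\nu(A)=|\supp s|$. We take $\vol(P\cap A)$ to be $0$ unless $P\cap A$ has dimension $d-\lambda$. Finally, put
\begin{equation}\label{E:c}
c(Z):=\sum_A2^{-\nu(A)}\vol(P\cap A),
\end{equation}
where each critical flat is counted once.

\begin{thm}\label{T:main}
Let $Z$ be an admissible $2$-regular subspace of dimension $d$.
\begin{enumerate}
\item[(a)] If $Z$ is regular, then $\phi_Z$ is a polynomial.
\item[(b)] If $Z$ is not regular, then it has a parity set, $c(Z)>0$, and
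$$
\Delta\phi_Z(k)=(-1)^\lambda c(Z)\,k^{d-\lambda}+\text{lower terms}.
$$
\item[(c)] In particular, the period of $\phi_Z$ equals the denominator of $(P,\cH)$.
\end{enumerate}
\end{thm}

Part (a) is Kochol's argument \cite{Kochol}; the substance is in (b). We need three lemmas, in which $Z$ is assumed to be $2$-regular. The half integrality in the first is due to Lee \cite{Lee}.

If $B$ is a basis and $e\in B$, let $w^{B,e}$ be the vector of $Z$ whose restriction to $B$ is $\unit_e$. It is elementary, because every vector of $Z$ that vanishes on $B\setm e$ is a multiple of it. Conversely, let $w$ be elementary with $w_e=1$. The vectors that vanish wherever $w$ does form a line, so the zero set of $w$ contains an independent set of size $d-1$. Adding $e$ gives a basis $B$ with $w=w^{B,e}$.

\begin{lem}\label{L:lattice}
\begin{enumerate}
\item[(a)] Let $I$ be independent. A vector $s\in\bbZ^I$ lies in $L_I$ if and only if $s(F)$ is even for every parity set $F\subseteq I$. In particular, $2\bbZ^I\subseteq L_I$.
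\item[(b)] $Z$ is regular if and only if it has no parity set.
\item[(c)] $P$ and all regions are half integral. If $Z$ is regular, they are integral.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $I$ to a basis $B$. By $2$-regularity $2w^{B,e}\in L$ for each $e\in B$, so $2\bbZ^I\subseteq L_I$. Therefore $L_I$ is determined by its image in $(\bbZ/2\bbZ)^I$. The nonzero vectors orthogonal to that image are the indicator vectors of the parity sets contained in $I$. This proves (a).

By (a), there is no parity set if and only if every $w^{B,e}$ is integral. That happens if and only if each elementary vector becomes integral when any one of its nonzero entries is scaled to $1$, which is regularity.

A vertex of $P$ or of a region is the solution in $Z$ of $x_B=s$, for some basis $B$ and some $s\in\{0,\pm1\}^B$. So (c) follows from (a) and (b).
\end{proof}

The next lemma will show that the largest even faces lie on as few facets as possible.

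\begin{lem}\label{L:span}
Let $F$ be a parity set that contains no smaller one. Suppose $x_f=\sum_{e\in F}c_ex_e$ on $Z$, with the $c_e$ not all zero. Then one of the following holds.
\begin{enumerate}
\item[(i)] $c_e=\pm\frac12$ for every $e\in F$.
\item[(ii)] $c_e\in\{0,\pm1\}$ for every $e\in F$, and $(F\setm S)\cup\{f\}$ is a parity set, where $S:=\{e:c_e\neq0\}$.
\end{enumerate}
If $|F|=\lambda$, then in case (ii) $f$ is a twin of an element of $F$.
\end{lem}

\begin{proof}
By Lemma \ref{L:lattice}(a), $L_F$ consists of all integer vectors with even sum. Since $x_f$ is integral on $L$, the $c_e$ lie in $\frac12\bbZ$ and are all congruent modulo $1$.

Suppose $c_e\neq0$. Then $(F\setm e)\cup\{f\}$ is independent, so some $x\in L$ has $x_f=2$ and vanishes on $F\setm e$. For this vector $x(F)=x_e=2/c_e$, which must be an even integer. Thus $c_e\in\{\pm\frac12,\pm1\}$.

Hence either (i) holds or all $c_e$ are in $\{0,\pm1\}$. In the latter case $x_f\equiv x(S)\pmod 2$ on $L$. So the independent set $(F\setm S)\cup\{f\}$ is a parity set. Its size is $|F|-|S|+1$, which forces $|S|=1$ if $|F|=\lambda$.
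\end{proof}

The last lemma supplies an even face of the largest possible dimension. It is here that we profit from the hyperplanes $x_e=0$.

\begin{lem}\label{L:exist}
Let $F$ be a parity set, $e\in F$, and $A:=\{x\in Z:x_F=\unit_e\}$. Then $P\cap A$ has dimension $d-|F|$.
\end{lem}

\begin{proof}
Let $B$ be a basis containing $F$. Then $w^{B,e}\in A$. Some nonzero multiple $c=c_ew^{B,e}$ has entries in $\{0,\pm1,\pm2\}$. As $c_e=c(F)$ is even, $c_e=\pm2$. Therefore $w^{B,e}\in P$.

Let $\bar w\in P\cap A$ be the average of the $w^{B,e}$ over all bases $B\supseteq F$. If a coordinate $x_f$ is not constant on $A$, then $f\notin F$ and $F\cup\{f\}$ is independent. It extends to a basis $B$, for which $w^{B,e}_f=0$. Hence $|\bar w_f|<1$. So $P$ contains a neighborhood of $\bar w$ in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (a) follows from \eqref{E:sum} and Lemma \ref{L:lattice}(c). Part (c) follows from (a), (b), and the same lemma, since the period divides the denominator. Suppose, then, that $Z$ is not regular. By Lemma \ref{L:lattice}(b) there is a parity set, and Lemma \ref{L:exist} shows that $c(Z)>0$.

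First we find the even faces. The affine hull of a face $G$ of a region is $\{x\in Z:x_I=s\}$, for some independent set $I$ of size $d-\dim G$ and some $s\in\{0,\pm1\}^I$. By Lemma \ref{L:lattice}(a), $G$ is even if and only if $s(F)$ is odd for some parity set $F\subseteq I$. So even faces have dimension at most $m:=d-\lambda$, and those of dimension $m$ are the faces whose affine hulls are critical flats.

Let $A=\{x\in Z:x_F=s\}$ be a critical flat. A coordinate $x_f$ that is constant on $A$ is a linear combination of the $x_e$, $e\in F$, and the combination is nonzero because $Z$ is admissible. In case (i) of Lemma \ref{L:span} the value of $x_f$ on $A$ is not an integer, as $|\supp s|$ is odd. Therefore:
\begin{equation}\label{E:twins}
\text{if $x_f$ is a constant integer on $A$, then $f$ has a twin in $F$.}
\end{equation}
No two elements of $F$ are twins, so $\nu(A)=|\supp s|$.

Next we compute the local factor of a region $R$, given by \eqref{E:region}, at a face $G$ with affine hull $A$. If $e$ and $f$ are twins, then $\epsilon_ex_e=\epsilon_fx_f$ on $Z$, because $R$ is full dimensional. By \eqref{E:twins}, the inequalities of $R$ that are tight on $G$ thus amount to one for each $e\in F$. Represent the quotient map $\pi$ by $(x,k)\mapsto y\in\bbR^F$, where
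$$
y_e:=\begin{cases}\epsilon_ex_e&\text{if }s_e=0,\\ k-s_ex_e&\text{if }s_e\neq0.\end{cases}
$$
Then $\pi C(R)$ is the nonnegative orthant. For $(x,k)\in\Lambda$ we have
$$
y(F)\equiv x(F)+\nu(A)k\equiv k\pmod 2 .
$$
Moreover, $\pi\Lambda=\bbZ^F$. Indeed, given $y\in\bbZ^F$, put $k:=y(F)$ and solve for $x_F$; the solution has even sum, so it lies in $L_F$. We may therefore take $h(y)=y(F)$. The local series is $\big(t/(1-t)\big)^\lambda$, and
\begin{equation}\label{E:gamma}
\gamma(R,G)=(-\tfrac12)^\lambda .
\end{equation}

It remains to count the pairs $(R,G)$ that belong to $A$. There are none unless $\dim(P\cap A)=m$. In that case the hyperplanes of $\cH$ that do not contain $A$ dissect $P\cap A$ into $m$-dimensional polytopes, and these are the possible faces $G$. At a relative interior point of $G$, the only coordinates equal to $0$ or $\pm1$ are those of twins of elements of $F$, by \eqref{E:twins}. Since $F$ is independent, the regions having $G$ as a face correspond to the choices of the signs $\epsilon_e$ for $e\in F\setm\supp s$. There are $2^{\lambda-\nu(A)}$ of them.

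Now \eqref{E:sum}, \eqref{E:gamma}, and Lemma \ref{L:pole}(b) give $\deg\Delta\phi_Z\leq m$ and
$$
[k^m]\,\Delta\phi_Z=\sum_A2^{\lambda-\nu(A)}(-\tfrac12)^\lambda\vol(P\cap A)=(-1)^\lambda c(Z). \qedhere
$$
\end{proof}

One might hope that Theorem \ref{T:main}(c) is true of every admissible rational subspace. It is not.

\begin{exam}\label{X:457}
Let $Z$ be the plane $4x+5y+7z=0$. The vertices of the regions are the origin and, up to sign,
\begin{gather*}
v:=(\tfrac12,1,-1),\qquad(1,\tfrac35,-1),\qquad(1,-1,\tfrac17),\\
(0,1,-\tfrac57),\qquad(1,0,-\tfrac47),\qquad(1,-\tfrac45,0).
\end{gather*}
The denominator is $70$. Triangulating the regions without new vertices shows that every pole of $\sum_k\phi_Z(k)t^k$ is a root of unity of order $1$, $2$, $5$, or $7$.

The only even faces are $v$ and $-v$, each of which lies in a single region. At $v$ use the quotient coordinates $\alpha=k-y$ and $\beta=k+z$. Integers $y,z$ extend to a point of $L$ exactly when $y\equiv z\pmod4$. So $\pi\Lambda$ consists of the integer pairs with $\alpha+\beta$ even, and we may take $h=(\alpha+\beta)/2$. The local series is
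$$
\sum_{n\geq1}(2n-1)t^n=\frac{t(1+t)}{(1-t)^2},
$$
which vanishes at $-1$. The same is true at $-v$. By Lemma \ref{L:pole}(a) with $m=0$, there is no pole at $-1$. Hence the period of $\phi_Z$ divides $35$. (This kind of local cancellation is familiar for polygons \cite{MW,KW}.)
\end{exam}

\begin{prob}\label{Pr:matrix}
Can $\phi_Z$ be a polynomial for an admissible rational subspace that is not regular? By Theorem \ref{T:main}, such a space would need a primitive integral elementary vector with an entry of absolute value at least $3$.
\end{prob}

\section{Flows on signed graphs}

We use the conventions of \cite{SG,BZ}. A \emph{signed graph} $\Sigma$ has node set $V$ and edge set $E$. An edge is a \emph{link} (two distinct endpoints), a \emph{loop} (two equal endpoints), a \emph{halfedge} (one endpoint), or a \emph{loose edge} (none). Each link or loop $e$ has a sign $\sigma(e)=\pm1$. A \emph{circle} is a connected $2$-regular subgraph formed from links and loops, and its sign is the product of its edge signs. A component is \emph{balanced} if it has no halfedge and no negative circle. The number of balanced components, ignoring loose edges, is $b(\Sigma)$.

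In the \emph{incidence matrix} $\Eta$, the column of a link or loop with endpoints $v,w$ is $\pm(\unit_v-\sigma(e)\unit_w)$. The column of a halfedge at $v$ is $\pm\unit_v$, and that of a loose edge is zero. The choice of signs is an orientation and does not affect our counts. The rank of $\Eta$ is $|V|-b(\Sigma)$ \cite{SG}, so the cycle space $Z:=\Nul\Eta$ has dimension
$$
\xi(\Sigma):=|E|-|V|+b(\Sigma),
$$
the \emph{cyclomatic number}. We have $\phi_\Sigma=\phi_Z$. We call $\Sigma$ \emph{flow admissible} if $Z$ is admissible; otherwise $\phi_\Sigma=0$.

The cycle space is $2$-regular \cite[Proposition 9.1]{Lee}; see also \cite{Bouchet}. Also, the flows that vanish on a set $I\subseteq E$ are the flows of $\Sigma\setm I$. Comparing dimensions, we see that
\begin{equation}\label{E:indep}
I\text{ is independent}\iff b(\Sigma\setm I)=b(\Sigma).
\end{equation}

\subsection{Nowhere-zero flows}

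For $X\subseteq V$, the \emph{cut} $\delta X$ consists of the links with exactly one endpoint in $X$ together with the halfedges at nodes of $X$. A set $X$ of nodes within one component $K$ of $\Sigma$ is \emph{separating} if
\begin{itemize}
\item the subgraph induced on $X$ contains a negative circle, and
\item either $K$ has a halfedge, or the subgraph induced on $V(K)\setm X$ contains a negative circle.
\end{itemize}
When there is such a set, we define
$$
\lambda(\Sigma):=\min\{|\delta X| : X\text{ is separating}\}.
$$

\begin{thm}\label{T:sg}
Let $\Sigma$ be a flow-admissible signed graph with cycle space $Z$.
\begin{enumerate}
\item[(a)] $\phi_\Sigma$ has period $2$ if some component of $\Sigma$ contains two node-disjoint negative circles, or contains both a negative circle and a halfedge. In every other case $\phi_\Sigma$ is a polynomial.
\item[(b)] When the period is $2$, the difference $\Delta\phi_\Sigma$ has degree exactly $\xi(\Sigma)-\lambda(\Sigma)$.
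\item[(c)] Its leading coefficient is $(-1)^{\lambda(\Sigma)}c(Z)$, where $c(Z)>0$ is given by \eqref{E:c}. The sets $F$ that define the critical flats are the cuts $\delta X$ of size $\lambda(\Sigma)$ with $X$ separating.
\end{enumerate}
\end{thm}

In other words, the two constituents share their first $\lambda(\Sigma)$ coefficients and differ in the next. Part (a) answers \cite[Problem 4.6]{BZ}. The unbalanced graphs of period $1$ are plentiful. Among graphs without halfedges they include all those with a node that meets every negative circle, and all graphs in the projective plane whose negative circles are the noncontractible ones. The signed graphs with no two disjoint negative circles are described by Slilaty \cite{Slilaty}.

\begin{lem}\label{L:cut}
\begin{enumerate}
\item[(a)] If $x$ is an integral flow and $X\subseteq V$, then $x(\delta X)$ is even.
\item[(b)] If $I$ is independent and $s\in\bbZ^I\setm L_I$, then there is a separating set $X$ such that $\delta X\subseteq I$ and $s(\delta X)$ is odd.
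\end{enumerate}
\end{lem}

\begin{proof}
The sum of the rows of $\Eta$ indexed by $X$ has odd entries exactly on $\delta X$. This gives (a).

For (b), write $\Eta_T$ for the submatrix with column set $T$, and put $r:=-\Eta_Is$. The system $\Eta_{E\setm I}\,y=r$ has a real solution, because $I$ is independent, but it has no integral solution. It splits over the components of $\Sigma\setm I$.

Consider one component, with node set $X$, and choose a spanning tree in it. After negating some rows we may assume that all tree edges are positive. Their columns then generate the group of integer vectors on $X$ with sum zero. There are three cases.
\begin{itemize}
\item If the component is balanced, all its columns have sum zero. So real solvability implies integral solvability.
\item If it has a halfedge, its columns generate $\bbZ^X$.
\item Otherwise it has a negative circle, some column has sum $\pm2$, and the columns generate the integer vectors with even sum.
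\end{itemize}
Hence $r(X)$ is odd for some component of the third kind. That component has no halfedge, so $\delta X\subseteq I$ and $s(\delta X)\equiv r(X)\equiv1\pmod 2$.

Let $K$ be the component of $\Sigma$ that contains $X$. If $K$ has a halfedge, then $X$ is separating. If not, then $X\neq V(K)$, since $\delta X$ is nonempty. By \eqref{E:indep} no component of $K\setm I$ is balanced, so there is a negative circle in $K$ that avoids $X$. Again $X$ is separating.
\end{proof}

\begin{lem}\label{L:mincut}
The cycle space has a parity set if and only if $\Sigma$ has a separating set. In that case the parity sets of least size are exactly the cuts $\delta X$ of least size with $X$ separating.
\end{lem}

\begin{proof}
If $F$ is a parity set and $e\in F$, then $\unit_e\notin L_F$. By Lemma \ref{L:cut}(b), $F$ contains the cut of a separating set. So it suffices to prove that $\delta X$ is a parity set whenever $X$ is separating and $|\delta X|=\lambda(\Sigma)$.

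Let $K$ be the component that contains $X$. In the subgraph induced on $X$, take a component that contains a negative circle. Its node set is separating and its cut is contained in $\delta X$, hence equal to $\delta X$. We may therefore assume that $X$ induces a connected subgraph.

Let $Y$ be the node set of another component of $K\setm\delta X$. It is joined to $X$ by at least one link. If that component were balanced, $X\cup Y$ would be separating and would have a smaller cut. So no component of $K\setm\delta X$ is balanced, and $\delta X$ is independent by \eqref{E:indep}. It is nonempty, because $K$ is connected and either $X\neq V(K)$ or $K$ has a halfedge. By Lemma \ref{L:cut}(a) it is a parity set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sg}]
A separating set exists exactly under the condition in (a): take $X$ to be the node set of a negative circle. Now apply Theorem \ref{T:main}, using Lemmas \ref{L:lattice}(b) and \ref{L:mincut}.
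\end{proof}

\begin{exam}[Complete graphs]
Let $-K_n$ be the complete graph with all edges negative, $n\geq4$. Every edge lies in a positive quadrilateral, so the graph is flow admissible. The negative circles are those of odd length. Hence $-K_4$ and $-K_5$ are unbalanced graphs of period $1$. For $n\geq6$ we have $\xi=n(n-3)/2$ and $\lambda=3(n-3)$, so
$$
\deg\Delta\phi_{-K_n}=\tfrac12(n-3)(n-6).
$$
The two constituents of $\phi_{-K_6}$ have degree $9$ and differ only in the constant term.
\end{exam}

\begin{exam}[Two nodes]\label{X:two}
Join two nodes by a positive and a negative link. Adding a negative loop at each node gives the graph $\pm K_2^{(0,2)}$ of \cite[Example 4.8]{BZ}. Here $\xi=\lambda=2$. The critical flats are the four points at which one link carries $\pm1$ and the other carries $0$. So Theorem \ref{T:sg} gives $\Delta\phi=4\cdot\frac12=2$. This agrees with the constituents $2(k-2)^2$ and $2(k-1)(k-3)$ computed in \cite{BZ}.

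Replacing one loop by a halfedge gives $\pm K_2^{(1,1)}$. Now the halfedge is the cut of the separating set $V$, so $\lambda=1$. The two critical flats meet $P$ in segments of volume $1$, and $\Delta\phi$ has leading term $-k$. The constituents in \cite{BZ} give $\Delta\phi=-k+\frac72$.
\end{exam}

\subsection{Tensions}

An \emph{integral tension} is an integer vector in the row space $\Row\Eta$; see \cite{CW} for the tension lattice. Let $\tau_\Sigma:=\phi_{\Row\Eta}$ count the nowhere-zero tensions with entries less than $k$ in absolute value. The row space is admissible if and only if $\Sigma$ has no positive loop or loose edge.

Consider the edge sets of the following two types: a union of two node-disjoint negative circles in one component, and a single negative circle in a component that has a halfedge. If there is such a set, let $\lambda^*(\Sigma)$ be the least size of one.

\begin{cor}\label{C:tension}
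Suppose $\Sigma$ has no positive loop or loose edge. Then $\tau_\Sigma$ has period $2$ under the condition of Theorem \ref{T:sg}(a), and is a polynomial otherwise. In the former case $\Delta\tau_\Sigma$ has degree exactly $|V|-b(\Sigma)-\lambda^*(\Sigma)$, and its leading coefficient has sign $(-1)^{\lambda^*(\Sigma)}$.
\end{cor}

\begin{proof}
Let $\Eta\transpose y$ be an elementary vector of the row space, with zero set $N$. The null space of $\Eta_N\transpose$ contains $y$. It is spanned by vectors with entries in $\{0,\pm1\}$, one for each balanced component of the subgraph $(V,N)$. For one of these vectors, $y'$, we have $\Eta\transpose y'\neq0$. Then $\Eta\transpose y'$ is proportional to $\Eta\transpose y$ and has entries in $\{0,\pm1,\pm2\}$. So the row space is $2$-regular.

Now suppose that $\Eta\transpose y$ is integral. Along each link, the values of $y$ agree modulo $1$ up to sign. On a balanced component we can therefore make $y$ integral without changing $\Eta\transpose y$. On a component with a halfedge, $y$ is integral. On any other component, $y$ is integral throughout or lies in $\frac12+\bbZ$ throughout. So the tension lattice is generated by the rows of $\Eta$ together with, for each component $K$ without halfedges, half the sum of the rows of $K$. That half sum has odd entries exactly at the negative edges of $K$.

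A set $F$ is independent for the row space when its columns in $\Eta$ are linearly independent. By the rank formula, each component of $(V,F)$ is then a tree, a tree with one halfedge, or a tree with one further edge that forms a negative circle. For such a set, every row has even sum over $F$ if and only if all degrees in $F$ are even, that is, $F$ is a union of disjoint negative circles. The half sums impose the further condition that each component without halfedges contain an even number of these circles. So the smallest parity sets have size $\lambda^*(\Sigma)$, and Theorem \ref{T:main} applies.
\end{proof}

Beck and Zaslavsky observed, in connection with their problem, that flows and colorings of a signed graph need not have the same period. Corollary \ref{C:tension} shows that flows and tensions do, whenever neither count is identically zero.

\subsection{Flows that may vanish}

Let $\phi^0_Z(k):=E_{P^\circ}(k)$ be the number of all $x\in L$ with every $|x_e|<k$, and write $\phi^0_\Sigma$ when $Z$ is the cycle space of $\Sigma$. Much of the proof of Theorem \ref{T:main} applies to this \emph{weak} count.

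\begin{prop}\label{P:weak}
Let $Z$ be $2$-regular, of dimension $d$.
\begin{enumerate}
\item[(a)] If no parity set has odd size, then $\phi^0_Z$ is a polynomial. This is so for the cycle space of a signed graph in which every separating set has a cut of even size.
\item[(b)] Otherwise, let $\lambda^0$ be the least odd size of a parity set. Then $\deg\Delta\phi^0_Z\leq d-\lambda^0$ and
$$
[k^{d-\lambda^0}]\,\Delta\phi^0_Z=-2^{-\lambda^0}\sum_A\vol(P\cap A).
$$
The sum is over the distinct flats $A=\{x\in Z:x_F=s\}$, with $F$ a parity set of size $\lambda^0$ and $s\in\{\pm1\}^F$, that meet $P$ in dimension $d-\lambda^0$.
\end{enumerate}
\end{prop}

\begin{proof}
The affine hull of a face of $P$ has the form $\{x\in Z:x_I=s\}$, with $I$ independent and $s\in\{\pm1\}^I$. By Lemma \ref{L:lattice}(a), the face is even exactly when $I$ contains a parity set of odd size. If there is no such set, then $P$ is integral. If there is one, $F$, apply Lemma \ref{L:cut}(b) to the all-ones vector on $F$; in the case of a signed graph this gives a separating set with a cut of odd size. This proves (a).

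For (b), let $F$ be a parity set of size $\lambda^0$. If it properly contained a parity set $F'$, then $F\setm F'$ would be another, and one of the two would have odd size. So Lemma \ref{L:span} applies to $F$. Suppose $x_f$ is constantly $\pm1$ on $A$. Since $|F|$ is odd, we are in case (ii) of that lemma, and $|S|$ is odd. Then $(F\setm S)\cup\{f\}$ is a parity set of odd size, so $|S|=1$ and $f$ has a twin in $F$. The computation of \eqref{E:gamma} now gives $\gamma(P,P\cap A)=(-\frac12)^{\lambda^0}$, and Lemma \ref{L:pole}(b) completes the proof.
\end{proof}

The size of a cut $\delta X$ has the parity of the sum of the degrees in $X$. So $\phi^0_\Sigma$ is a polynomial whenever all degrees are even. This explains why $\pm K_2^{(0,2)}$ has a weak count of period $1$, one of the questions in \cite[Problem 4.9]{BZ}.

What is missing in the weak case is an analog of Lemma \ref{L:exist}: the sum in (b) can be empty. In fact the period can collapse altogether.

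\begin{exam}\label{X:weak}
Take two all-negative triangles $u_1u_2u_3$ and $v_1v_2v_3$ and a seventh node $w$. Add the positive links $u_1w$, $u_2w$, $u_3v_3$, $wv_1$, $wv_2$, each directed from the first named node to the second, and call their flows $x_1,x_2,x_3,y_1,y_2$. The resulting graph has $\xi=4$. A flow is determined by these five numbers, subject to $x_1+x_2=y_1+y_2$. Up to sign, the edge $u_iu_j$ carries $\frac12(x_i+x_j-x_l)$, where $\{i,j,l\}=\{1,2,3\}$. The same holds in the other triangle with $y_1,y_2,x_3$. The flow $p$ in which all five numbers equal $1$ is a nonintegral vertex of $P$.

We claim that $\pm p$ are the only nonintegral vertices. By Lemma \ref{L:cut}(b), a nonintegral vertex has values $\pm1$ on a cut of odd size with a negative circle on each side. The side that avoids $w$ contains one of the two triangles, say the first. The other side contains a negative edge, hence at least two of the $v_i$. All nodes except $w$ have degree $3$, so the first side has an odd number of nodes and is exactly $\{u_1,u_2,u_3\}$. Thus $x_1,x_2,x_3\in\{\pm1\}$. The inequalities $|x_i+x_j-x_l|\leq2$ make these three values equal, and then $y_1$ and $y_2$ have that value too. This proves the claim.

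All vertices of an even face are nonintegral, and the segment from $-p$ to $p$ is not a face. So only vertices of $P$ can be even, and $\Delta\phi^0_\Sigma$ is constant by Lemma \ref{L:pole}(b). On the other hand, $\phi^0_\Sigma(k)=(-1)^{\xi}\phi^0_\Sigma(1-k)$ by \cite[Theorem 4.5(d)]{BZ}. As $\xi=4$, this implies $\Delta\phi^0_\Sigma(k)=-\Delta\phi^0_\Sigma(1-k)$, so the constant is zero.

Hence $\phi^0_\Sigma$ is a polynomial although $P$ has denominator $2$. By contrast, Theorem \ref{T:sg} shows that $\phi_\Sigma$ has period $2$.
\end{exam}

\begin{prob}\label{Pr:weak}
Characterize the signed graphs for which $\phi^0_\Sigma$ is a polynomial. Can they be recognized in polynomial time?
\end{prob}

\end{document}
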